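\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[defi]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\cD}{\mathscr D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\B}{\mathbf B}
\newcommand{\oB}{\mathbf U}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\defl}{\mathrel{\mathop:}=}
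\newcommand{\curr}[1]{[\![{#1}]\!]}

\begin{document}

\title{A characterization of H\"older currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-dimensional metric current is a H\"older current if it extends continuously to test functions with H\"older exponents $\alpha_0,\dots,\alpha_m$. Z\"ust showed that his fractal currents have this property and obtained a converse in top dimension, with a loss in the exponents. We prove the converse without loss in every dimension and codimension. If $\gamma = \alpha_0+\dots+\alpha_m > m$ and $\delta = \alpha_1+\dots+\alpha_m < m$, then the H\"older currents in $\mathbb R^n$ are exactly the fractal currents with parameters $\gamma,\delta$, and exactly the currents $R+\partial S$ with $R \in W_c^{m-\delta,1}$ and $S \in W_c^{m+1-\gamma,1}$. For exponents less than one, H\"older and fractal currents also agree in any Banach space if the support has finite Nagata dimension. A hypothesis on the dimension is needed: every infinite dimensional Banach space contains a H\"older current that is not a flat chain in any ambient space.
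\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{H\"older currents in Euclidean space}

This paper is about metric currents $T \in \cD_m(X)$, with compact support but possibly infinite mass, that satisfy an estimate
\[
|T(f^0,\dots,f^m)| \leq C \|f^0\|_{\alpha_0}\cdots\|f^m\|_{\alpha_m}
\]
for all bounded Lipschitz functions $f^0,\dots,f^m$ on the metric space $X$. Here $\balpha = (\alpha_0,\dots,\alpha_m) \in \ ]0,1]^{m+1}$ and $\|f\|_\alpha \defl \|f\|_\infty + \Lip^\alpha(f)$ is the H\"older norm. We write $\|T\|_\balpha$ for the best constant $C$, and $\cD_\balpha(X)$ for the space of \emph{H\"older currents}, those $T$ that extend continuously to $\Lip^{\alpha_0}(X)\times\dots\times\Lip^{\alpha_m}(X)$. Throughout,
\[
\gamma \defl \alpha_0+\alpha_1+\dots+\alpha_m \ , \qquad \delta \defl \alpha_1+\dots+\alpha_m \ ,
\]
and $\balpha$ is called \emph{admissible} if $\gamma > m$ and $\delta < m$. In this case $m \geq 1$, $\gamma \in \ ]m,m+1[$ and $\delta \in \ ]m-1,m[$.

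\medskip

\noindent Z\"ust \cite{Z2} introduced a class $\bF_{\gamma,\delta}(X)$ of flat chains, the \emph{fractal currents} of Definition~\ref{fractal_def}, and proved that $\bF_{\gamma,\delta}(X) \subset \cD_\balpha(X)$. The problem that motivates \cite{Z2} is to describe all currents that act on H\"older forms. The main theorem there solves it for $m$-currents in $\R^m$, up to an arbitrarily small loss in $\delta$. Our first result gives an exact answer in all dimensions and codimensions.

\begin{thm}
\label{euclid_thm}
Let $1 \leq m \leq n$, let $\balpha$ be admissible and $T \in \cD_m(\R^n)$. Then the following are equivalent:
\begin{enumerate}
\item $T \in \cD_\balpha(\R^n)$.
\item $\|T\|_\balpha < \infty$.
\item $T \in \bF_{\gamma,\delta}(\R^n)$.
\item $T = R + \partial S$ for compactly supported fields
\[
R \in W^{m-\delta,1}(\R^n,\Lambda_m\R^n) \ , \qquad S \in W^{m+1-\gamma,1}(\R^n,\Lambda_{m+1}\R^n) \ .
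\]
\end{enumerate}
In $(4)$ one can choose $R$ and $S$ linear in $T$, with the sum of their norms comparable to $\|T\|_\balpha$. The constants depend on $n$, $\balpha$ and a bound for $\diam(\spt(T))$.
\end{thm}

\noindent In particular $\cD_\balpha(\R^n)$ depends on $\balpha$ only through $\gamma$ and $\delta$. The range of exponents cannot be enlarged. For $\gamma \leq m$ the only H\"older current is zero \cite[Theorem~4.7]{Z1}, and for $\delta = m \geq 2$ there are H\"older currents that are not flat chains, see Proposition~\ref{boundary_prop}.

\medskip

\noindent Equal exponents describe the currents of a snowflake. For $\frac{m}{m+1} < \alpha < 1$ we get
\[
\cD_m(\R^n,|\cdot|^\alpha) = \bF_{(m+1)\alpha,\,m\alpha}(\R^n) \ .
\]
So the flat chain conjecture holds for all snowflakes of $\R^n$, with a precise gain of regularity. For $\alpha = 1$ it is false. Tak\'a\v{c} \cite{T} disproved Lang's version \cite{L}, and Alberti, Bellettini, Marchese and Tak\'a\v{c} \cite{ABMT} disproved the finite mass version of Ambrosio and Kirchheim \cite{AK}. A description of the flat chains among all metric currents is given by Bouafia and De Pauw \cite{BD}.

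\subsection{Functions of bounded fractional variation}

A function $u \in L^1_c(\R^n)$ belongs to Z\"ust's space $\BV^\alpha_c(\R^n)$ if $\int u \det Dg$ is bounded over all Lipschitz maps $g$ with $\Lip^\alpha(g^1) \leq 1$ and $\Lip(g^i) \leq 1$ for $i \geq 2$. In top dimension our result takes the following form, which sharpens \cite[Theorems~1.1 and~4.12]{Z2}.

\begin{cor}
\label{top_cor}
Let $T \in \cD_n(\R^n)$ and fix $\beta_1,\dots,\beta_n \in \ ]0,1]$ whose sum $d$ lies in $]n-1,n[$. Then the following are equivalent:
\begin{enumerate}
\item $\partial T(g^1,\dots,g^n)$ is bounded over Lipschitz functions with $\Lip^{\beta_i}(g^i) \leq 1$.
\item $T = \curr u$ with $u \in W^{n-d,1}_c(\R^n)$.
\item $T \in \bF_{n,d}(\R^n)$.
\item $T \in \cD_\balpha(\R^n)$ for all $\balpha \in \ ]0,1]^{n+1}$ with $\gamma > n$ and $\delta \geq d$.
\item $T = \curr u$ with $u \in \BV^{d-(n-1)}_c(\R^n)$.
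\end{enumerate}
\end{cor}

\noindent The closest earlier work is due to Bouafia. He proved the equivalence of (2) and (5) in \cite{B1}. In \cite{B2} he introduced fractional currents in all codimensions, identified them in top dimension with the functions in (2), and showed that they are metric currents of a snowflake of $\R^n$. The top dimensional results cover functions tested against one H\"older and $n-1$ Lipschitz functions. To our knowledge, the exact converse to the extension theorem was not known for other exponents, nor for $1 \leq m < n$.

\subsection{Other ambient spaces}

Fractal currents make sense in any metric space, and the best one could hope for is that $\cD_\balpha(X) = \bF_{\gamma,\delta}(X)$ whenever $X$ contains enough normal currents, for instance in every Banach space. The next two theorems show that the dimension of the support decides this. Finite Nagata dimension and Lipschitz connectedness are recalled in Section~\ref{nagata_sec}. Doubling spaces have the first property, and Banach spaces have the second.

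\begin{thm}
\label{nagata_thm}
Let $\balpha$ be admissible, let $X$ be Lipschitz $m$-connected, and assume that the support of $T \in \cD_m(X)$ has finite Nagata dimension. If $\alpha_i < 1$ for all $i$, then
\[
T \in \cD_\balpha(X) \quad\Longleftrightarrow\quad \|T\|_\balpha < \infty \quad\Longleftrightarrow\quad T \in \bF_{\gamma,\delta}(X) \ .
\]
If some $\alpha_i$ equal $1$, then $\|T\|_\balpha < \infty$ still implies $T \in \bF_{\gamma',\delta'}(X)$ for all $\gamma' \in \ ]\gamma,m+1[$ and $\delta' \in \ ]\delta,m[$.
\end{thm}

\noindent Since compact metric spaces embed isometrically into $\ell_\infty$, this describes all currents in snowflakes of doubling spaces. In contrast to $\R^n$, the loss in the last statement cannot be avoided in general, see Example~\ref{diamond_ex}.

\begin{thm}
\label{counter_thm}
Let $E$ be an infinite dimensional Banach space and $m \geq 1$. There is a current $T \in \cD_m(E)$ with $\partial T = 0$ such that:
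\begin{enumerate}
\item $T \in \cD_\balpha(E)$ for every $\balpha$ with $\gamma > m$.
\item In no metric space that contains $\spt(T)$ isometrically can $T$ be written as $R + \partial S$ with currents $R,S$ of finite mass.
\end{enumerate}
\end{thm}

\noindent Hence, for admissible $\balpha$ and a Banach space $E$, the identity $\cD_\balpha(E) = \bF_{\gamma,\delta}(E)$ holds if and only if $E$ is finite dimensional.

\subsection{Structure of the paper}

Section~\ref{prelim_sec} collects the facts about currents that we use. Section~\ref{sign_sec} contains the estimate behind both positive results: a H\"older current can be tested at all scales and locations simultaneously. We combine it with convolutions in Section~\ref{euclid_sec} to prove Theorem~\ref{euclid_thm}, and with partitions of unity in Section~\ref{nagata_sec} to prove Theorem~\ref{nagata_thm}. The current of Theorem~\ref{counter_thm} is built in Section~\ref{counter_sec} from flat tori of large dimension.

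\section{Preliminaries and notation}
\label{prelim_sec}

\noindent Open and closed balls are denoted by $\oB(x,r)$ and $\B(x,r)$, and $\pi^1,\dots,\pi^n$ are the coordinate functions of $\R^n$. Constants $C$ may change from line to line. For $0<s<1$ the norm of $W^{s,1}(\R^n)$ is
\[
\|u\|_{W^{s,1}} \defl \|u\|_{L^1} + \int_{\R^n} \|u(\cdot+h)-u\|_{L^1}\,|h|^{-n-s}\,dh \ .
\]

\subsection{H\"older functions}

We write $\Lip^\alpha(f)$ for the $\alpha$-H\"older seminorm and $\Lip^\alpha(X)$ for the functions on which it is finite. If $\Lip^\alpha(f) \leq H$ and $\epsilon \in \ ]0,1]$, there is a function $f_\epsilon$ with $\|f_\epsilon\|_\infty \leq \|f\|_\infty$ and
\begin{equation}
\label{approx_eq}
\|f_\epsilon - f\|_\infty \leq H\epsilon^\alpha \ , \quad \Lip(f_\epsilon) \leq H\epsilon^{\alpha-1} \ , \quad \Lip^\alpha(f_\epsilon) \leq 3H \ ,
\end{equation}
see \cite[Lemma~2.1]{Z2}. The following converse is also standard.

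\begin{lem}
\label{sum_lem}
Let $0<\alpha<1$. If $\|F_k\|_\infty \leq A2^{-k\alpha}$ and $\Lip(F_k) \leq A2^{k(1-\alpha)}$ for $k \geq 0$, then $\|\sum_k F_k\|_\alpha \leq C(\alpha)A$. For a single $k$ and $0<\alpha \leq 1$ we have $\|F_k\|_\alpha \leq 3A$.
\end{lem}

\begin{proof}
At distance $t$ the increment of $F_k$ is at most $A\min\{2^{1-k\alpha},2^{k(1-\alpha)}t\}$. This is at most $2At^\alpha$, and for $\alpha<1$ its sum over $k$ is at most $C(\alpha)At^\alpha$.
\end{proof}

\subsection{Metric currents}

We use Lang's currents \cite{L} with compact support, as in \cite[Section~2.2]{Z2}. A current $T \in \cD_m(X)$ is a multilinear functional on $\Lip(X)^{m+1}$ with three properties. It vanishes if some $f^i$, $i \geq 1$, is constant near $\spt(f^0)$. It vanishes if $\spt(f^0)$ misses a certain compact set. It is continuous along uniformly convergent sequences with bounded Lipschitz constants. The boundary is $\partial T(f^1,\dots,f^m) \defl T(1,f^1,\dots,f^m)$, the mass is $\bM(T)$, and $\bN_m(X)$ denotes the normal currents. We need the following facts from \cite{L}.

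\begin{enumerate}
\item $T(f)$ depends only on the restriction of $f = (f^0,\dots,f^m)$ to $\spt(T)$, and $T(f) = 0$ if some $f^i$, $i \geq 1$, is constant on $\spt(f^0)$.
\item $T$ is alternating in $f^1,\dots,f^m$ and satisfies the product rule
\begin{equation}
\label{product_eq}
T(1,fg,h) = T(f,g,h) + T(g,f,h) \quad \text{for } h \in \Lip(X)^{m-1} \ .
\end{equation}
So if $\partial T = 0$, then $T$ is alternating in all its arguments.
\item For a finite family of tuples $f_b$ with $\sum_b |f_b^0| \leq 1$ and $\Lip(f^i_b) \leq 1$ for $i \geq 1$, we have $\sum_b |T(f_b)| \leq \bM(T)$.
\item A current in $\R^n$ is determined by the distributions $T_I(h) \defl T(h,\pi^{i_1},\dots,\pi^{i_m})$, where $I = (i_1,\dots,i_m)$. We identify $T$ with the corresponding $\Lambda_m\R^n$-valued distribution. This is compatible with $\partial$, and every $m$-vector field in $L^1_c$ is a current whose mass is comparable to its $L^1$-norm.
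\end{enumerate}

\noindent The flat chains in $\R^n$ are the currents $R+\partial S$ with fields $R,S \in L^1_c$ \cite[4.1.18]{F}. In any metric space a flat chain has the form $R + \partial S$ with $R,S$ of finite mass.

\begin{lem}
\label{local_lem}
If $\spt(f^0)\cap\dots\cap\spt(f^m) = \emptyset$, then $T(f^0,\dots,f^m) = 0$.
\end{lem}

\begin{proof}
The open sets $X\setminus\spt(f^i)$ cover $\spt(T)$. Split $f^0$ with a subordinate Lipschitz partition of unity on $\spt(T)$. Each term vanishes by locality.
\end{proof}

\subsection{H\"older currents and fractal currents}

A current $T$ is in $\cD_\balpha(X)$ if it extends to a functional $\bar T$ on $\Lip^{\alpha_0}(X)\times\dots\times\Lip^{\alpha_m}(X)$ that satisfies the three axioms above with $\Lip^{\alpha_i}$ in place of $\Lip$ in the $i$th argument. Normal currents have this property whenever $\gamma > m$ \cite[Theorem~4.3]{Z1}.

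\medskip

\noindent Every $T \in \cD_\balpha(X)$ satisfies $\|T\|_\balpha < \infty$. Otherwise there would be tuples $f_k$ whose H\"older norms tend to zero and with $|T(f_k)| \geq 1$, contradicting continuity. By \eqref{approx_eq} the extension satisfies $|\bar T(f)| \leq 3^{m+1}\|T\|_\balpha\prod_i\|f^i\|_{\alpha_i}$. Since the axioms are preserved under uniform convergence on bounded sets, for currents $T_j \in \cD_\balpha(X)$ supported in a common compact set we have
\begin{equation}
\label{series_eq}
\sum_j \|T_j\|_\balpha < \infty \quad \Longrightarrow \quad \sum_j T_j \in \cD_\balpha(X) \ .
\end{equation}
The value of $\|T\|_\balpha$ does not change if $X$ is replaced by a subset containing $\spt(T)$. To see this, extend test functions by McShane's formula with the concave modulus $\min\{Lt,Ht^{\alpha_i}\}$ and truncate. Note also that
\begin{equation}
\label{boundary_eq}
\|\partial T\|_{(\alpha_1,\dots,\alpha_m)} \leq \|T\|_\balpha \ .
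\end{equation}

\begin{defi}[{\cite[Definition~4.1]{Z2}}]
\label{fractal_def}
Let $\gamma \in [m,m+1[$ and $\delta \in [m-1,m[$. A current $T \in \cD_m(X)$ is in $\bF_{\gamma,\delta}(X)$ if $T = \sum_{k\geq0} (R_k + \partial S_k)$ weakly, where $R_k \in \bN_m(X)$ and $S_k \in \bN_{m+1}(X)$ are supported in a common compact set and, for some $\rho,\sigma > 1$,
\begin{equation}
\label{fractal_eq}
\begin{split}
&\sum_{k\geq0} \rho^{k(m-\delta)}\bigl(\bM(R_k) + \rho^{-k}\bM(\partial R_k)\bigr) \\
&\qquad + \sum_{k\geq0} \sigma^{k(m+1-\gamma)}\bigl(\bM(S_k) + \sigma^{-k}\bM(\partial S_k)\bigr) < \infty \ .
\end{split}
\end{equation}
\end{defi}

\begin{thm}[{Z\"ust \cite[Theorem~4.5]{Z2}}]
\label{extension_thm}
Let $T \in \bF_{\gamma,\delta}(X)$ with $\gamma \in \ ]m,m+1[$ and $\delta \in \ ]m-1,m[$. Then $T \in \cD_\balpha(X)$ whenever $\alpha_0+\dots+\alpha_m \geq \gamma$ and $\alpha_1+\dots+\alpha_m \geq \delta$. If both are equalities, $\|T\|_\balpha$ is at most $C(m,\gamma,\delta)$ times the sum in \eqref{fractal_eq}.
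\end{thm}

\section{Testing at all scales}
\label{sign_sec}

\noindent A bound on $\|T\|_\balpha$ controls $T$ on each bump function separately. To add up these bounds over all locations and scales we superpose the bumps, and remove the interaction between different bumps by random signs. Averaging over signs is the classical way to extract the diagonal of a multilinear form, compare \cite{To}.

\begin{prop}
\label{sign_prop}
Let $m \geq 0$, $T \in \cD_m(X)$ and $\balpha \in \ ]0,1[^{m+1}$. For $k \geq 0$ let $B_k$ be a finite set, and for $b \in B_k$ let $f_b = (f_b^0,\dots,f_b^m)$ satisfy
\[
\|f_b^i\|_\infty \leq 1 \ , \qquad \Lip(f_b^i) \leq 2^k \ .
\]
Assume that for each $k$ and $x$ there are at most $N$ indices $b \in B_k$ with $f_b(x) \neq 0$. Then
\[
\sum_{k\geq0} 2^{-k\gamma}\sum_{b \in B_k}|T(f_b)| \leq C(\balpha)N^{m+1}\|T\|_\balpha \ .
\]
If exponents equal to $1$ are allowed, the same bound holds for each single value of $k$.
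\end{prop}

\begin{proof}
We may assume that the sets $B_k$ are disjoint and that only finitely many are nonempty. Write $k(b) = k$ for $b \in B_k$. Let $\epsilon^i_b$, for $1 \leq i \leq m$ and $b \in \bigcup_k B_k$, be independent uniform signs. Set $\epsilon^0_b \defl \sign(T(f_b))\,\epsilon_b^1\cdots\epsilon_b^m$ and
\[
G^i \defl \sum_b \epsilon^i_b\, 2^{-k(b)\alpha_i} f^i_b \ , \qquad 0 \leq i \leq m \ .
\]
The part of this sum that belongs to $B_k$ is bounded by $N2^{-k\alpha_i}$. At most $2N$ of its terms contribute to a given increment, so it is $2N2^{k(1-\alpha_i)}$-Lipschitz. By Lemma~\ref{sum_lem}, $\|G^i\|_{\alpha_i} \leq C(\alpha_i)N$ for every choice of signs. If only one $B_k$ is nonempty, this holds for $\alpha_i = 1$ too.

The expectation of $\epsilon^0_{b_0}\epsilon^1_{b_1}\cdots\epsilon^m_{b_m}$ is $\sign(T(f_{b_0}))$ if $b_0 = \dots = b_m$, and zero otherwise. By multilinearity,
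\[
\sum_b 2^{-k(b)\gamma}|T(f_b)| = \E\, T(G^0,\dots,G^m) \leq C(\balpha)N^{m+1}\|T\|_\balpha \ . \qedhere
\]
\end{proof}

\section{Currents in Euclidean space}
\label{euclid_sec}

\subsection{Convolution estimates}

For $\psi \in C_c^\infty(\R^n)$ let $\psi_k(x) \defl 2^{kn}\psi(2^kx)$. In $\R^n$ the exponents equal to $1$ cause no loss, because the corresponding arguments can be filled with coordinate functions.

\begin{lem}
\label{conv_lem}
Let $m \geq 0$, let $T \in \cD_m(\R^n)$ be supported in $[-r,r]^n$, and assume that not all entries of $\balpha \in \ ]0,1]^{m+1}$ equal $1$. Then for $\psi \in C_c^\infty(\R^n)$,
\[
\sum_{k\geq0} 2^{-k(\gamma-m)}\|T*\psi_k\|_{L^1} \leq C(n,\balpha,\psi,r)\|T\|_\balpha \ .
\]
\end{lem}

\begin{proof}
Permuting $\alpha_1,\dots,\alpha_m$ does not change $\|T\|_\balpha$. Suppose that $\alpha_0 = 1 > \alpha_1$. Then \eqref{product_eq} and $\|fg\|_{\alpha_1} \leq 3\|f\|_{\alpha_1}\|g\|_1$ give
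\[
\|T\|_{(\alpha_1,1,\alpha_2,\dots,\alpha_m)} \leq 4\|T\|_\balpha \ .
\]
We can therefore assume that $\alpha_0,\dots,\alpha_l < 1$ and $\alpha_{l+1} = \dots = \alpha_m = 1$ for some $l \geq 0$. Fix $I = (i_1,\dots,i_m)$ and consider the $l$-dimensional current
\[
T'(f^0,\dots,f^l) \defl T(f^0,\dots,f^l,\pi^{i_{l+1}},\dots,\pi^{i_m}) \ .
\]
Truncating the coordinate functions at $\pm r$ shows that $\|T'\|_{(\alpha_0,\dots,\alpha_l)} \leq C\|T\|_\balpha$.

Choose $\chi \in C^\infty_c(\R^n)$ equal to $1$ on $\spt(\psi)$ and fix $w \in [0,1]^n$. For $k \geq 0$ and $z \in \Z^n$ let
\[
f^0_{k,z}(x) \defl \psi(z+w-2^kx) \ , \qquad f^j_{k,z}(x) \defl \chi(z+w-2^kx)\,\pi^{i_j}(2^kx-z-w) \ ,
\]
where $1 \leq j \leq l$. On $\spt(f^0_{k,z})$ the function $f^j_{k,z}$ differs from $2^k\pi^{i_j}$ by a constant. Hence $T'(f_{k,z}) = 2^{kl}T_I(f^0_{k,z})$, and for each $k$ only finitely many of these numbers are nonzero. After division by a constant that is independent of $w$, the tuples $f_{k,z}$ satisfy the assumptions of Proposition~\ref{sign_prop}. As $\alpha_0+\dots+\alpha_l-l = \gamma-m$, we obtain
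\[
\sum_{k\geq0}2^{-k(\gamma-m)}\sum_{z\in\Z^n}|T_I(f^0_{k,z})| \leq C\|T\|_\balpha \ .
\]
The integral of the inner sum over $w \in [0,1]^n$ is $\|T_I*\psi_k\|_{L^1}$, by the substitution $y = 2^{-k}(z+w)$. Summing over $I$ proves the lemma.
\end{proof}

\subsection{Equivalent characterizations}

The decomposition of $T$ comes from a dyadic version of de Rham's homotopy formula for regularization.

\begin{proof}[Proof of Theorem~\ref{euclid_thm}]
The implication $(3)\Rightarrow(1)$ is Theorem~\ref{extension_thm}, and $(1)\Rightarrow(2)$ was noted in Section~\ref{prelim_sec}. Fix $\eta \in C_c^\infty(\oB(0,1))$ with $\int\eta = 1$.

\medskip

\noindent $(2)\Rightarrow(4)$: Since $\eta_1-\eta_0$ has integral zero, it equals $\sum_j\partial_jV^j$ for some $V^j \in C_c^\infty(\R^n)$. By scaling, $\eta_{k+1}-\eta_k = 2^{-k}\sum_j\partial_j(V^j_k)$. Define the smooth fields $R_0 \defl T*\eta_0$ and
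\[
R_{k+1} \defl -2^{-k}\sum_{j=1}^n e_j\wedge(\partial T*V^j_k) \ , \qquad S_k \defl -2^{-k}\sum_{j=1}^n e_j\wedge(T*V^j_k)
\]
for $k \geq 0$. They are supported in a common compact set. Cartan's formula $\partial(e_j\wedge U) + e_j\wedge\partial U = -\partial_jU$ gives
\[
T*\eta_{k+1} - T*\eta_k = R_{k+1} + \partial S_k \ .
\]
Thus $T = \sum_k(R_k+\partial S_k)$ in the sense of distributions.

Apply Lemma~\ref{conv_lem} to $T$ with $\psi = V^j$ and $\psi = \partial_iV^j$. This yields
\begin{equation}
\label{S_eq}
\sum_{k\geq0}2^{k(m+1-\gamma)}\bigl(\|S_k\|_{L^1} + 2^{-k}\|DS_k\|_{L^1}\bigr) \leq C\|T\|_\balpha \ .
\end{equation}
Because $\delta<m$, the lemma also applies to the $(m-1)$-dimensional current $\partial T$ with the exponents $\alpha_1,\dots,\alpha_m$. So
\begin{equation}
\label{R_eq}
\sum_{k\geq1}2^{k(m-\delta)}\bigl(\|R_k\|_{L^1} + 2^{-k}\|DR_k\|_{L^1}\bigr) \leq C\|\partial T\|_{(\alpha_1,\dots,\alpha_m)} \ ,
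\end{equation}
which is at most $C\|T\|_\balpha$ by \eqref{boundary_eq}. The lemma with $\psi = \eta$ and $\psi = \partial_i\eta$ bounds $\|R_0\|_{L^1}+\|DR_0\|_{L^1}$ by $C\|T\|_\balpha$ as well. From $\|u(\cdot+h)-u\|_{L^1} \leq \min\{2\|u\|_{L^1},|h|\|Du\|_{L^1}\}$ we get
\[
\|u\|_{W^{s,1}} \leq C2^{ks}\bigl(\|u\|_{L^1}+2^{-k}\|Du\|_{L^1}\bigr) \quad\text{for all } k \geq 0 \ .
\]
Hence $R \defl \sum_kR_k$ converges in $W^{m-\delta,1}$ and $S \defl \sum_kS_k$ converges in $W^{m+1-\gamma,1}$, with norms at most $C\|T\|_\balpha$. The currents $T$ and $R+\partial S$ agree as distributions, so they are equal.

\medskip

\noindent $(4)\Rightarrow(3)$: For $u \in W^{s,1}_c$ let $u_0 \defl u*\eta_0$ and $u_k \defl u*(\eta_k-\eta_{k-1})$. For $k \geq 1$ this kernel and its derivatives have integral zero, so
\[
\|u_k\|_{L^1} + 2^{-k}\|Du_k\|_{L^1} \leq C2^{kn}\int_{|h|\leq2^{1-k}}\|u(\cdot+h)-u\|_{L^1}\,dh \ .
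\]
Multiplying by $2^{ks}$ and summing gives
\[
\sum_{k\geq0}2^{ks}\bigl(\|u_k\|_{L^1}+2^{-k}\|Du_k\|_{L^1}\bigr) \leq C\|u\|_{W^{s,1}} \ ,
\]
and $u = \sum_ku_k$ in $L^1$. For $u=R$ and $u=S$ this is \eqref{fractal_eq} with $\rho=\sigma=2$. By Theorem~\ref{extension_thm} it also bounds $\|T\|_\balpha$ by the norms of $R$ and $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top_cor}]
Assume (1). In the construction above $S_k = 0$, the field $R_0$ is smooth, and \eqref{R_eq} uses only the bound on $\partial T$. This gives (2). The decomposition of $u$ in the last part of the proof gives $(2)\Rightarrow(3)$. Since $\bF_{n,d} \subset \bF_{\gamma',d}$ for all $\gamma' \in \ ]n,n+1[$, Theorem~\ref{extension_thm} gives $(3)\Rightarrow(4)$. For $(4)\Rightarrow(1)$ take $\balpha = (1,\beta_1,\dots,\beta_n)$, subtract constants from the $g^i$ and truncate them away from $\spt(T)$. Finally, (2) does not involve the individual $\beta_i$, and the choice $(d-(n-1),1,\dots,1)$ shows that it is equivalent to (5).
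\end{proof}

\subsection{The remaining exponents}

The only exponents with $\gamma>m$ that are not admissible have $\alpha_1=\dots=\alpha_m=1$. Here we rely on the work of Tak\'a\v{c} \cite{T}. He shows that all currents in $\cD_m(\R^n)$, $0 \leq m \leq n$, are flat chains if and only if $m=0$ or $m=n=1$. By \cite[Theorem~1.4]{T}, for $m \geq 2$ there are $u_j \in L^1([0,1]^m)$ with $\|u_j\|_{L^1} = 1$ and
\begin{equation}
\label{takac_eq}
\biggl|\int u_j f\det Dg\biggr| \leq \frac1j\max\{\|f\|_\infty,\Lip(f)\}\prod_{i=1}^m\Lip(g^i) \ .
\end{equation}

\begin{prop}
\label{boundary_prop}
Let $1 \leq m \leq n$ and $\balpha = (\alpha_0,1,\dots,1)$. All currents in $\cD_\balpha(\R^n)$ are flat chains if and only if $m=1$ and either $\alpha_0<1$ or $n=1$.
\end{prop}

\begin{proof}
For $\alpha_0=1$ this is the result just quoted, so let $\alpha_0<1$.

Let $m=1$ and $T \in \cD_\balpha(\R^n)$. The $0$-current $\partial T$ is flat, so $\partial T = u+\partial R'$ with $u,R' \in L^1_c$ and $\int u=0$. Then $R \defl R' + \int u(x)\curr{0,x}\,dx$ is a flat chain of finite mass with $\partial R = \partial T$. The cycle $T-R$ is alternating, so $\|T-R\|_{(1,\alpha_0)} = \|T-R\|_{(\alpha_0,1)} < \infty$. By Theorem~\ref{euclid_thm} it is a flat chain, and so is $T$.

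Let $m \geq 2$. Writing $f = f_\epsilon+(f-f_\epsilon)$ with $\epsilon=1/j$, we get from \eqref{approx_eq} and \eqref{takac_eq} that $|\curr{u_j}(f,g)| \leq 2j^{-\alpha_0}\|f\|_{\alpha_0}\prod_i\Lip(g^i)$. This estimate persists if $u_j$ is rescaled into a smaller cube with its $L^1$-norm preserved. So there are functions $v_i$, supported in disjoint subcubes of $[0,1]^m$, with $\|v_i\|_{L^1}=1$ and $\|\curr{v_i}\|_\balpha \leq 2^{-i}$. By \eqref{series_eq}, $\sum_i\curr{v_i} \in \cD_\balpha(\R^m)$. This current has infinite mass, so it is not a flat chain in $\R^m$. It is not one in $\R^n$ either, since the projection to $\R^m$ preserves flat chains.
\end{proof}

\section{Supports of finite Nagata dimension}
\label{nagata_sec}

\noindent We follow the terminology of \cite{LS}. A metric space has \emph{finite Nagata dimension} if there are constants $N$ and $c$ with this property: for each $s>0$ it has a covering by sets of diameter at most $cs$ such that every set of diameter at most $s$ meets at most $N$ of them. A space $X$ is \emph{Lipschitz $m$-connected} if there is a constant $c'$ such that, for $0 \leq j \leq m$, every $L$-Lipschitz map from the sphere $S^j$ to $X$ has a $c'L$-Lipschitz extension to the ball.

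\subsection{Approximation by simplicial chains}

We approximate $T$ by chains on the nerves of such coverings. The coefficients are in essence the values of $T$ on Whitney's elementary forms \cite{W}. Nagata coverings are used to approximate integral currents in \cite{BWY}.

\begin{proof}[Proof of Theorem~\ref{nagata_thm}]
By Theorem~\ref{extension_thm} it is enough to construct the decomposition of Definition~\ref{fractal_def} when $\|T\|_\balpha<\infty$. We regard $T$ as a current in $K \defl \spt(T)$. Constants may depend on $\balpha$, $N$, $c$ and $c'$.

\medskip

\noindent\emph{Partitions of unity.} For $k \geq 0$ let $(A_i)_{i\in I_k}$ be a covering of $K$ by nonempty sets as above, with $s = 6\cdot2^{-k}$. It is finite because $K$ is compact. We take the sets $I_k$ to be disjoint. For $i \in I_k$ choose $x_i \in A_i$ and set
\[
\tilde\phi_i \defl \bigl(1-2^k\dist(\cdot,A_i)\bigr)_+ \ , \qquad \chi_i \defl \min\bigl\{1,\bigl(3-2^k\dist(\cdot,A_i)\bigr)_+\bigr\} \ ,
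\]
and $\phi_i \defl \tilde\phi_i/\sum_{j\in I_k}\tilde\phi_j$. The functions $\phi_i$ and $\chi_i$ are $C2^k$-Lipschitz, $\chi_i=1$ near $\spt(\phi_i)$, and at each point at most $N$ of the $\chi_i$, $i \in I_k$, are nonzero.

For $a = (i,j) \in J_k \defl I_k\times I_{k+1}$ let $\theta_a \defl \phi_i\phi_j$, $\chi_a \defl \chi_i\chi_j$, $p(a) \defl x_i$ and $q(a) \defl x_j$. Then $\sum_{a\in J_k}\theta_a=1$. For a set $J$, a \emph{formal $l$-chain} on $J$ is a finite real linear combination of elements of $J^{l+1}$, with the usual boundary operator. Define
\[
c_k \defl \sum_{a_0,\dots,a_m\in J_k} T(\theta_{a_0},\dots,\theta_{a_m})\,(a_0,\dots,a_m) \ .
\]
Summing a coefficient over $a_l$ puts the constant $1$ into the $l$th argument of $T$. The result is zero for $l \geq 1$. Therefore
\[
\partial c_k = \sum_{a_1,\dots,a_m\in J_k}\partial T(\theta_{a_1},\dots,\theta_{a_m})\,(a_1,\dots,a_m) \ .
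\]
By Lemma~\ref{local_lem}, a coefficient of $c_k$ or $\partial c_k$ vanishes unless the supports of the functions $\theta_{a_l}$ have a common point. In that case all $p(a_l)$ and $q(a_l)$ lie within distance $C2^{-k}$ of this point.

\medskip

\noindent\emph{Bounds on the coefficients.} Let $\tau_k$ and $\tau'_k$ be the sums of the absolute values of the coefficients of $c_k$ and $\partial c_k$. For a given tuple, the function $\chi \defl \chi_{a_0}\cdots\chi_{a_m}$ equals $1$ near $\bigcap_l\spt(\theta_{a_l})$. Applying Lemma~\ref{local_lem} to one argument at a time, we get
\[
T(\theta_{a_0},\dots,\theta_{a_m}) = T(\chi\theta_{a_0},\dots,\chi\theta_{a_m}) \ .
\]
The functions on the right are bounded by $1$ and $C2^k$-Lipschitz, and at each point at most $N^{2m+2}$ of these tuples are nonzero. The same applies to $\partial T$. If all $\alpha_i<1$, then Proposition~\ref{sign_prop} and \eqref{boundary_eq} give
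\begin{equation}
\label{tau_eq}
\sum_{k\geq0}\bigl(2^{-k\gamma}\tau_k + 2^{-k\delta}\tau'_k\bigr) < \infty \ .
\end{equation}
If some $\alpha_i$ equal $1$, the terms of this series are still bounded. Then \eqref{tau_eq} holds with $\gamma',\delta'$ in place of $\gamma,\delta$, and we continue with these parameters.

\medskip

\noindent\emph{The decomposition.} By multilinearity, $p_\#c_k = P_k$ and $q_\#c_k = P_{k+1}$, where
\[
P_k \defl \sum_{i_0,\dots,i_m\in I_k}T(\phi_{i_0},\dots,\phi_{i_m})\,(x_{i_0},\dots,x_{i_m})
\]
is a formal chain on $K$. The prism operator
\[
h(a_0,\dots,a_j) \defl \sum_{l=0}^j(-1)^l\bigl(p(a_0),\dots,p(a_l),q(a_l),\dots,q(a_j)\bigr)
\]
satisfies $\partial h+h\partial = q_\#-p_\#$. Hence $P_{k+1}-P_k = h\partial c_k+\partial hc_k$.

Since $X$ is Lipschitz $m$-connected, we can choose, by induction on $j \leq m+1$, a map $\Delta^j\to X$ for each $y=(y_0,\dots,y_j) \in K^{j+1}$ with these properties: its vertices are the $y_l$, its faces are the maps chosen for the faces of $y$, and its Lipschitz constant is at most $C\diam\{y_0,\dots,y_j\}$. In a Banach space one takes affine simplices. Pushing forward $\curr{\Delta^j}$ defines a chain map $y\mapsto\curr y$ into the normal currents of $X$, with $\bM(\curr y) \leq C\diam\{y_0,\dots,y_j\}^j$. Set $R_0 \defl \curr{P_0}$, $S_0 \defl 0$,
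\[
R_{k+1} \defl \curr{h\partial c_k} \ , \qquad S_{k+1} \defl \curr{hc_k} \ .
\]
Then $\sum_{l\leq k}(R_l+\partial S_l) = \curr{P_k}$ and
\begin{align*}
\bM(R_{k+1})+2^{-k}\bM(\partial R_{k+1}) &\leq C2^{-km}\tau'_k \ , \\
\bM(S_{k+1})+2^{-k}\bM(\partial S_{k+1}) &\leq C2^{-k(m+1)}\tau_k \ .
\end{align*}
So \eqref{tau_eq} implies \eqref{fractal_eq} with $\rho=\sigma=2$. The supports of $R_k$ and $S_k$ are compact and lie within distance $C2^{-k}$ of $K$. Their union with $K$ is therefore compact.

\medskip

\noindent\emph{Convergence.} It remains to show that $\curr{P_k}(f)\to T(f)$ for $f \in \Lip(X)^{m+1}$. Constants may now depend on $f$ and $K$. View $f$ as a map into $\R^{m+1}$, so that $\curr{P_k}(f) = f_\#\curr{P_k}(\omega)$ for $\omega \defl \pi^0\,d\pi^1\wedge\dots\wedge d\pi^m$. Let $\curr y'$ be the affine simplex with vertices $f(y_l)$. The straight line homotopies between the two parametrized simplices are compatible with faces. They define a linear operator $H$ with
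\[
f_\#\curr y-\curr y' = \partial Hy+H\partial y \ , \qquad \bM(Hy) \leq C\diam\{y_0,\dots,y_j\}^{j+1} \ .
\]
As $P_k = p_\#c_k$, it follows that
\[
\bigl|\curr{P_k}(f)-\curr{P_k}'(\omega)\bigr| \leq C\bigl(2^{-k(m+1)}\tau_k+2^{-km}\tau'_k\bigr) \ .
\]
This tends to zero by \eqref{tau_eq}, because $\gamma<m+1$ and $\delta<m$. Next, for $y\in K^{m+1}$,
\[
\curr y'(\omega) = \frac{f^0(y_0)}{m!}\det\bigl(f^j(y_l)-f^j(y_0)\bigr)_{j,l=1}^m + O\bigl(\diam\{y_0,\dots,y_m\}^{m+1}\bigr) \ .
\]
The error terms contribute at most $C2^{-k(m+1)}\tau_k$ to $\curr{P_k}'(\omega)$. To sum the main terms, let $f^j_k \defl \sum_{i\in I_k}f^j(x_i)\phi_i$ and expand the determinant. For fixed $i_0$, summation over $i_l$ puts a function $f^j_k-f^j(x_{i_0})$ into the $l$th argument of $T$, and the constant can be dropped. Since $T$ is alternating, each of the $m!$ permutations then contributes $\frac1{m!}T(f_k^0,\dots,f^m_k)$. Thus $\curr{P_k}(f)-T(f_k)\to0$.

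On $K$ we have $|f^j_k-f^j| \leq C2^{-k}$. For $d(x,x') \leq 2^{-k}$ the sum
\[
f_k^j(x)-f^j_k(x') = \sum_{i\in I_k}\bigl(f^j(x_i)-f^j(x)\bigr)\bigl(\phi_i(x)-\phi_i(x')\bigr)
\]
has at most $2N$ nonzero terms, each bounded by $Cd(x,x')$. These two facts bound $\Lip(f^j_k)$ independently of $k$. The continuity axiom gives $T(f_k)\to T(f)$.
\end{proof}

\subsection{Sharpness for Lipschitz arguments}

The following example adds circles to the diamond graphs. It exploits their well known property that a Lipschitz function is almost affine on most diamonds, compare \cite{NR}.

\begin{ex}
\label{diamond_ex}
Let $0<\alpha<1$ and $\beta \defl \frac{1+\alpha}2$. We construct a cycle $T \in \cD_{(1,\alpha)}(\ell_\infty)$ whose support has finite Nagata dimension and with $\|T\|_{(\beta,\beta)}=\infty$. By Theorem~\ref{extension_thm} it is not in $\bF_{1+\alpha,\alpha}(\ell_\infty)$.

Fix an integer $q \geq 3$ and let $l \defl q^4$. Start with one edge $[0,1]$ of generation $0$ and the height function $h(t)=t$. For $k<l$, replace each edge $e$ of generation $k$ by $q$ parallel paths, each made of two edges of generation $k+1$ and length $2^{-k-1}$, which inherit $h$. Join the midpoints $v_1,\dots,v_q$ of these paths cyclically by arcs of length $2^{-k}/q$, on which $h$ is constant. The arcs form a circle $C_e$ and are never replaced. Let $X_q$ be the final graph with its path metric. We call the subgraph that replaces $e$ the piece of $e$.

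The spaces $X_q$ have finite Nagata dimension with uniform constants. Indeed, let $r=2^{-k}$. The set $h^{-1}(r\Z)$ consists of disjoint points and circles of length at least $2r$. They are joined by pieces of height $r$ and diameter at most $Cr$, which are attached only at their two ends (for $k>l$ these are segments). Cut the circles into arcs of length between $r$ and $2r$. To each arc or point add the adjacent halves of the pieces attached to it. A path of length less than $r/4$ from a given point either stays in one piece, or stays in the half pieces around one point or circle and moves less than $r/4$ along the circle. So every open ball of radius $r/4$ meets at most two of these sets.

There are $(2q)^k$ edges of generation $k$. Consider the normal cycle
\[
T_q \defl \sum_{k<l}\ \sum_{e\text{ of generation }k}q^{-k}2^{k\alpha}\curr{C_e} \ .
\]
Let $\Lip(f) \leq 1$ and $\Lip^\alpha(g) \leq 1$. Choose successive edges $e_0,e_1,\dots$, each uniformly among the $2q$ edges replacing the previous one. The slopes $s_k \defl 2^k(f(e_k^+)-f(e_k^-))$ between the endpoints form a martingale bounded by $1$. If $e_k=e$ and $e_{k+1}$ has the endpoint $v_i$, then $|s_{k+1}-s_k| = 2^{k+1}|f(v_i)-\frac12(f(e^+)+f(e^-))|$. Subtracting a constant from $g$ and freezing it on each arc, we obtain
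\begin{align*}
\biggl|\int_{C_e}g\,df\biggr| &\leq q\bigl(2^{-k}/q\bigr)^{1+\alpha}+2^{-k\alpha}\sum_{i=1}^q|f(v_{i+1})-f(v_i)| \\
&\leq 2^{-k(1+\alpha)}\Bigl(q^{-\alpha}+q\,\E\bigl[\,|s_{k+1}-s_k| \bigm| e_k=e\bigr]\Bigr) \ .
\end{align*}
Since $\sum_k\E|s_{k+1}-s_k|^2 \leq 1$, this gives $|T_q(f,g)| \leq lq^{-\alpha}+q\sqrt l \leq 2lq^{-\alpha}$.

On the other hand, on the piece of an edge $e$ of generation $k$ let $(f_e,g_e) \defl \zeta(h)(\cos\vartheta,\sin\vartheta)$, and extend by zero. Here $\zeta$ is the tent function that vanishes at the heights of $e^\pm$ and is $1$ at the height of $C_e$. The angle $\vartheta$ parametrizes $C_e$ with constant speed and equals $\vartheta(v_i)$ on the two pieces attached at $v_i$. These functions are $C2^k$-Lipschitz and constant on all other circles, so $T_q(f_e,g_e) = \pi q^{-k}2^{k\alpha}$. Proposition~\ref{sign_prop} yields $\pi l \leq C(\alpha)\|T_q\|_{(\beta,\beta)}$.

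Write $[\,\cdot\,]_\balpha$ for the norm of a cycle taken with respect to the H\"older seminorms. We have shown that $[T_q]_{(\beta,\beta)}/[T_q]_{(1,\alpha)}\to\infty$, and this ratio is invariant under scaling of the metric. So there are rescaled copies $X^j$ of diameter $2^{-j}$ that carry normal cycles $T^j$ with $[T^j]_{(1,\alpha)} \leq 2^{-j}$ and $[T^j]_{(\beta,\beta)} \geq j$. Form the disjoint union of the $X^j$ and one point $o$, with $X^j$ at constant distance $2^{-j}$ from $o$ and from all later copies. This space is compact, has finite Nagata dimension, and embeds isometrically into $\ell_\infty$. By \eqref{series_eq}, $T \defl \sum_jT^j$ is in $\cD_{(1,\alpha)}$. A test function on $X^j$ that vanishes somewhere keeps its H\"older seminorm when extended by zero. Hence $\|T\|_{(\beta,\beta)}=\infty$.
\end{ex}

\section{Infinite dimensional Banach spaces}
\label{counter_sec}

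\noindent The building block for Theorem~\ref{counter_thm} is a constant $m$-vector field on a flat torus. Lipschitz functions on this torus are almost constant, while the multivalued coordinate functions still detect the current. Tori for which both the lattice and its dual have no short vectors were used by Khot and Naor \cite{KN} to prove nonembeddability results. The embedding below by translates of a bump function is related to those of Haviv and Regev \cite{HR}.

\subsection{Flat tori}

\begin{lem}
\label{lattice_lem}
For $n \geq 2$ there is a lattice $\Lambda\subset\R^n$ with $\Lambda\cap[-2,2]^n=\{0\}$ such that all nonzero vectors of the dual lattice $\Lambda^*$ have length at least $\sqrt n/80$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a Haar random lattice of covolume $1$. By Siegel's theorem \cite{S}, the expected number of nonzero points of $\Gamma$ in a Borel set is its volume. The dual $\Gamma^*$ has the same distribution. The cube $[-\frac14,\frac14]^n$ and the ball $\B(0,\sqrt n/10)$ both have volume at most $\frac14$. So for some $\Gamma$ the cube contains no nonzero point of $\Gamma$ and the ball contains none of $\Gamma^*$. Take $\Lambda \defl 8\Gamma$.
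\end{proof}

\noindent Let $M \defl \R^n/\Lambda$, with flat distance $d_M$ and normalized volume $\mu$. We equip $M$ with the metric $\varrho \defl \min\{d_M,1\}$. For $x,z\in\R^n$ with $|x-z| \leq 1$, the $\varrho$-distance of their classes is $|x-z|$.

\begin{lem}
\label{embed_lem}
There is an absolute constant $L \geq 1$ such that for every infinite dimensional Banach space $E$ there is a map $\iota : M\to E$ with
\[
\varrho(x,z) \leq \|\iota(x)-\iota(z)\| \leq L\varrho(x,z) \ .
\]
\end{lem}

\begin{proof}
Fix a nonnegative $\phi\in C_c^\infty(]-\frac12,\frac12[)$ with $\|\phi\|_{L^2}=1$ and let $\kappa(t) \defl \int\phi(s)\phi(s-t)\,ds$. Then $0\leq\kappa\leq1$ and $\kappa(t)=0$ for $|t| \geq 1$. As $2(1-\kappa(t)) = \|\phi(\cdot-t)-\phi\|_{L^2}^2$, there are absolute constants with $ct^2 \leq 1-\kappa(t) \leq Ct^2$ for $|t| \leq 1$.

Let $\Phi$ be the $\Lambda$-periodization of $\prod_i\phi(x_i)$ and define $\Psi : M\to L^2(M,dx)$ by $\Psi(x) \defl \Phi(\cdot-x)$. Then
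\[
\langle\Psi(x),\Psi(0)\rangle = \sum_{\lambda\in\Lambda}\prod_{i=1}^n\kappa(x_i+\lambda_i) \ ,
\]
and at most one term is nonzero since $\Lambda\cap[-2,2]^n=\{0\}$. With $t \defl d_M(x,0)$ it follows that
\[
1-e^{-ct^2} \leq \tfrac12\|\Psi(x)-\Psi(0)\|^2 \leq \min\{1,Ct^2\} \ .
\]
By translation invariance, $\Psi$ is bi-Lipschitz on $(M,\varrho)$ with absolute constants.

If $\Phi$ is replaced by a partial sum $\Phi'$ of its Fourier series, then $\Psi$ changes by a map whose Lipschitz constant for $\varrho$ is at most $\max\{1,\diam(M,d_M)\}\|\nabla(\Phi-\Phi')\|_{L^2}$. This can be made arbitrarily small. So we may assume that the target is a finite dimensional Hilbert space. By Dvoretzky's theorem \cite{D}, every such space is $2$-isomorphic to a subspace of $E$.
\end{proof}

\noindent For $n \geq m$ define
\[
Z(f^0,\dots,f^m) \defl \int_Mf^0\det\bigl(\partial_lf^j\bigr)_{j,l=1}^m\,d\mu \ .
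\]
This is a normal current with support $M$. It has $\partial Z=0$ by Stokes' theorem, and $\bM(Z) \leq 1$ by Hadamard's inequality.

\begin{lem}
\label{small_lem}
If $\gamma>m$, then $\|Z\|_\balpha \leq C(m,\gamma)\,n^{-(\gamma-m)/2}$.
\end{lem}

\begin{proof}
By Parseval's identity and Lemma~\ref{lattice_lem}, the mean $\bar f$ of a Lipschitz function $f$ satisfies $\|f-\bar f\|_{L^2(\mu)} \leq Cn^{-1/2}\Lip(f)$. Since $\partial Z=0$, we may subtract the mean from $f^0$, so
\begin{equation}
\label{conc_eq}
|Z(f^0,\dots,f^m)| \leq Cn^{-1/2}\prod_{j=0}^m\Lip(f^j) \ .
\end{equation}
Now let $\|f^j\|_{\alpha_j} \leq 1$ and let $f_\epsilon$ be the tuple of approximations \eqref{approx_eq}. Change one argument at a time and use that $Z$ is alternating to move the difference to the front. The mass bound then gives $|Z(f_\epsilon)-Z(f_{\epsilon/2})| \leq C(m)\epsilon^{\gamma-m}$. As $Z$ is normal, it is a H\"older current, and $Z(f_\epsilon)\to Z(f)$. Summing over dyadic scales and applying \eqref{conc_eq} to $f_\epsilon$, we get
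\[
|Z(f)| \leq C\epsilon^{\gamma-m}+Cn^{-1/2}\epsilon^{\gamma-m-1} \ .
\]
Take $\epsilon=n^{-1/2}$.
\end{proof}

\subsection{A lower bound for the flat norm}

The next lemma extends the closed form $dx_1\wedge\dots\wedge dx_m$ from $M$ to a neighbourhood of fixed size in an arbitrary ambient space.

\begin{lem}
\label{calib_lem}
Let $(Y,d)$ be a metric space and let $\iota : M\to Y$ be a Lipschitz map with $d(\iota(x),\iota(z)) \geq \varrho(x,z)$. There is a linear functional $\Theta$ on $\cD_m(Y)$ such that:
\begin{enumerate}
\item $\Theta(\iota_\#Z)=1$.
\item $\Theta(T)=0$ if $\dist(\spt(T),\iota(M)) \geq 1$.
\item $|\Theta(R+\partial S)| \leq 48\cdot2^m(\bM(R)+\bM(S))$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\R^n$ let $\bar x\in Y$ be the image of its class under $\iota$. Set $s \defl \frac1{12}$. For $p\in\R^n$ let $U_p \defl \oB(\bar p,s)$, and for $1 \leq j \leq m$ define $2$-Lipschitz functions on $Y$ by
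\[
g_p^j(y) \defl \inf\bigl\{x_j+2d(y,\bar x) \,:\, |x-p| \leq \tfrac12\bigr\} \ .
\]
Let $y\in U_p$. The expression in the infimum is at least $p_j+|x-p|-2s$, and for $x=p$ it is less than $p_j+2s$. So only points with $|x-p| \leq 4s = \frac13$ matter. If $U_p$ meets $U_q$, then $|p-q-\lambda|<2s=\frac16$ for some $\lambda\in\Lambda$. Each of the balls of radius $\frac13$ around $p$ and $q+\lambda$ lies in the ball of radius $\frac12$ around the other point. Hence
\begin{equation}
\label{cocycle_eq}
g^j_p = g^j_{q+\lambda} = g^j_q+\lambda_j \quad\text{on } U_p\cap U_q \ .
\end{equation}
Every point of $U_p\cap\iota(M)$ is of the form $\bar z$ with $|z-p|<s$. Then $x_j+2d(\bar z,\bar x) \geq x_j+2|x-z| \geq z_j$ for $|x-p| \leq \frac12$, with equality for $x=z$. Thus $g^j_p(\bar z)=z_j$.

Choose a finite set $P\subset\R^n$ such that the balls $\oB(\bar p,s/4)$, $p\in P$, cover $\iota(M)$. Let $\chi \defl (1-48\dist(\cdot,\iota(M)))_+$. Its support is covered by the balls $\B(\bar p,s/2)$. So there are Lipschitz functions $\phi_p \geq 0$ with $\spt(\phi_p)\subset U_p$, $\sum_p\phi_p \leq 1$, and $\sum_p\phi_p=1$ on $\spt(\chi)$. With $g_p \defl (g_p^1,\dots,g_p^m)$ define
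\[
\Theta(T) \defl \sum_{p\in P}T(\chi\phi_p,g_p) \ .
\]
Property (2) is clear, and (1) holds because $g^j_p\circ\iota$ is a local coordinate function on $\iota^{-1}(U_p)$. Also $|\Theta(R)| \leq 2^m\bM(R)$. By the product rule,
\[
\Theta(\partial S) = \sum_pS(\phi_p,\chi,g_p)+\sum_pS(\chi,\phi_p,g_p) \ .
\]
The first sum is at most $48\cdot2^m\bM(S)$ in absolute value. By \eqref{cocycle_eq} and Lemma~\ref{local_lem}, the second one equals
\[
\sum_{p,q}S(\chi\phi_q,\phi_p,g_p) = \sum_{p,q}S(\chi\phi_q,\phi_p,g_q) = \sum_qS\Bigl(\chi\phi_q,\sum_p\phi_p,g_q\Bigr) = 0 \ .
\]
This proves (3).
\end{proof}

\subsection{A H\"older current that is not flat}

\begin{proof}[Proof of Theorem~\ref{counter_thm}]
Fix a unit vector $e\in E$. For $j \geq 1$ let $M_j$ and $Z_j$ be the torus and the current above in dimension $n_j \defl m+4^{j^2}$, and let $r_j \defl 4^{-j}/(10L)$. By Lemma~\ref{embed_lem} there are maps $\iota_j : M_j\to\B(4^{-j}e,4^{-j}/10)$ with
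\[
r_j\varrho(x,z) \leq \|\iota_j(x)-\iota_j(z)\| \leq Lr_j\varrho(x,z) \ .
\]
The set $K \defl \{0\}\cup\bigcup_j\iota_j(M_j)$ is compact, and $\iota_j(M_j)$ has distance at least $r_j$ from the rest of $K$. Since $\iota_j$ is $1$-Lipschitz, Lemma~\ref{small_lem} gives $\|\iota_{j\#}Z_j\|_\balpha \leq C(m,\gamma)2^{-j^2(\gamma-m)}$ whenever $\gamma>m$. By \eqref{series_eq},
\[
T \defl \sum_{j\geq1}j\,r_j^{-m-1}\,\iota_{j\#}Z_j
\]
is a cycle with support $K$ that lies in $\cD_\balpha(E)$ for all such $\balpha$.

Assume that $T=R+\partial S$ in a metric space $(Y,d)$ that contains $K$ isometrically. Apply Lemma~\ref{calib_lem} to $\iota_j$ and the metric $d/r_j$. This rescaling multiplies the mass of an $l$-dimensional current by $r_j^{-l}$. Therefore
\[
j\,r_j^{-m-1} = \Theta(T) \leq 48\cdot2^m\bigl(r_j^{-m}\bM(R)+r_j^{-m-1}\bM(S)\bigr) \ .
\]
As $j$ is arbitrary, $\bM(R)+\bM(S)=\infty$.
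\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMT}
G. Alberti, M. Bellettini, A. Marchese, J. Tak\'a\v{c}.
Non-flat metric currents in Euclidean spaces.
arXiv:2612.13549 (2026).

\bibitem{AK}
L. Ambrosio, B. Kirchheim.
Currents in metric spaces.
Acta Math. 185 (2000), 1--80.

\bibitem{BWY}
G. Basso, S. Wenger, R. Young.
Undistorted fillings in subsets of metric spaces.
arXiv:2112.11905 (2021).

\bibitem{B1}
Ph. Bouafia.
Young integration with respect to H\"older charges.
arXiv:2401.15423 (2024).

\bibitem{B2}
Ph. Bouafia.
Fractional currents and Young geometric integration.
arXiv:2503.09298 (2025).

\bibitem{BD}
Ph. Bouafia, T. De Pauw.
Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces.
arXiv:2612.17258 (2026).

\bibitem{D}
A. Dvoretzky.
Some results on convex bodies and Banach spaces.
Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 1961, 123--160.

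\bibitem{F}
H. Federer.
Geometric measure theory.
Springer, 1969.

\bibitem{HR}
I. Haviv, O. Regev.
The Euclidean distortion of flat tori.
J. Topol. Anal. 5 (2013), 205--223.

\bibitem{KN}
S. Khot, A. Naor.
Nonembeddability theorems via Fourier analysis.
Math. Ann. 334 (2006), 821--852.

\bibitem{L}
U. Lang.
Local currents in metric spaces.
J. Geom. Anal. 21 (2011), 683--742.

\bibitem{LS}
U. Lang, T. Schlichenmaier.
Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
Int. Math. Res. Not. 2005, no. 58, 3625--3655.

\bibitem{NR}
I. Newman, Y. Rabinovich.
A lower bound on the distortion of embedding planar metrics into Euclidean space.
Discrete Comput. Geom. 29 (2003), 77--81.

\bibitem{S}
C. L. Siegel.
A mean value theorem in geometry of numbers.
Ann. of Math. 46 (1945), 340--347.

\bibitem{T}
J. Tak\'a\v{c}.
Failure of Lang's Flat Chain Conjecture and non-regularity of the prescribed Jacobian equation.
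arXiv:2506.13718 (2025).

\bibitem{To}
A. E. Tong.
Diagonal submatrices of matrix maps.
Pacific J. Math. 32 (1970), 551--559.

\bibitem{W}
H. Whitney.
Geometric Integration Theory.
Princeton University Press, 1957.

\bibitem{Z1}
R. Z\"ust.
Integration of H\"older forms and currents in snowflake spaces.
Calc. Var. and PDE 40 (2011), 99--124.

\bibitem{Z2}
R. Z\"ust.
Functions of bounded fractional variation and fractal currents.
Geom. Funct. Anal. 29 (2019), 1235--1294; arXiv:1802.07125.

\end{thebibliography}
\end{document}
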